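# A short proof that the plane has no tiling by noncongruent triangles of equal area and perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii, Pach and Tardos proved that every tiling of the plane by triangles of unit perimeter, with areas bounded away from zero, contains two triangles that share a side. Hence there is no tiling by pairwise noncongruent triangles of equal area and equal perimeter. We give a proof consisting of one count of lengths and one count of angles. It also applies when the perimeters are not equal.

## 1. Introduction

A *tiling* is a family of closed nondegenerate triangles, called *tiles*, that cover the plane and have pairwise disjoint interiors. Two tiles *share a side* if some segment is a full side of both.

Nandakumar [6] asked whether there is a tiling by pairwise noncongruent triangles of the same area and perimeter. Frettlöh [1] noted that there is no vertex-to-vertex tiling of this kind. Kupavskii, Pach and Tardos settled the question with the following two theorems [4, Theorems 2 and 4].

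**Theorem 1.** *There is no tiling of the plane by pairwise noncongruent triangles of the same area and the same perimeter.*

**Theorem 2.** *In every tiling of the plane by triangles of perimeter $1$ and area at least $\varepsilon>0$, two tiles share a side.*

In contrast, pairwise noncongruent tilings do exist with triangles of equal area and bounded perimeter [5]. They also exist with convex quadrangles [2] or convex pentagons [3] of equal area and equal perimeter.

**The previous proof.** The only earlier proof of Theorems 1 and 2 that I know of is the one in [4]. It applies Euler's formula to a large simply connected patch and estimates two kinds of boundary edges. It groups the sides into collinear "stretches" and shows that almost every stretch consists of one long side and two short ones. It then evaluates a specially chosen weighted sum in two ways, distinguishing four types of triangles and an exceptional class.

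**What is new.** We replace this analysis by a covering argument. If no side is shared, then the sides that have a vertex in their interior cover all tile boundaries. Up to boundary effects, $N$ tiles have boundaries whose union has length $N/2$, and they have at most $N$ such sides. Each side is shorter than $1/2$ by a fixed amount, so the covering is impossible.

Section 2 makes this precise and proves both theorems in full. It uses only Heron's formula and the angle sum of a triangle. It needs no planar graph, stretches, weights or case analysis. Comparing two concentric discs removes the boundary estimates as well. Section 3, which is not needed for Theorems 1 and 2, records a more general statement given by the same proof.

**Credit.** Three ideas are retained from [4]: reducing Theorem 1 to Theorem 2, using a uniform triangle inequality, and counting the vertices that subdivide sides in a large disc. Using angle sums in place of Euler's formula is a classical device. Pach and Tardos [7], working with equilateral tilings, use the local observation that an unshared side which is not subdivided must end inside a collinear side. The new step is to compare the total length of the subdivided sides with the total perimeter.

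## 2. The proof

A *vertex* or *side* means a vertex or side of some tile. A point lies *inside* a side if it belongs to the side and is not one of its endpoints. A side is *subdivided* if some vertex lies inside it.

For a triangle with sides $a,b,c$, perimeter $1$ and area $A$, Heron's formula reads

$$16A^2=(1-2a)(1-2b)(1-2c), \tag{1}$$

and each of the three factors lies in $(0,1)$.

**Proof of Theorem 2.** By (1), every side has length at most $q/2$, where $q=1-16\varepsilon^2\in(0,1)$.

Let $D_r$ be the closed disc of radius $r$ about the origin, and let $n(r)$ be the number of tiles contained in $D_r$. Comparing areas gives $n(r)\le \pi r^2/\varepsilon$. A tile that meets $D_r$ is contained in $D_{r+1/2}$. Hence $n(1)\ge1$, and every disc meets only finitely many tiles. In particular, near any point, the tiles containing it form sectors whose angles add up to $2\pi$.

Suppose that no two tiles share a side. Fix $r\ge1$, and let $S$ be the finite set of subdivided sides that meet $D_r$.

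*Counting lengths: $n(r)\le q\,|S|$.*

Let $x$ be a boundary point of a tile contained in $D_r$, and suppose that $x$ is not a vertex. Every tile containing $x$ occupies an angle $\pi$ there. So exactly two tiles contain $x$, and their sides through $x$ overlap in a segment. These two sides are not equal, so an endpoint of one lies inside the other. Thus $x$ lies on a member of $S$.

Apart from finitely many points, the boundaries of the $n(r)$ tiles in $D_r$ therefore lie in $\bigcup S$ and cover each point at most twice. Each boundary has length $1$, so $n(r)\le 2\cdot|S|\cdot q/2=q\,|S|$.

*Counting angles: $|S|\le n(r+1)$.*

Choose a vertex inside each side in $S$. No vertex lies inside sides of two tiles, since these would occupy the full angle $2\pi$ and leave no room for a corner. So the $|S|$ chosen vertices are distinct, and the tile corners at each of them have total angle $\pi$.

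The chosen vertices lie in $D_{r+1/2}$, so all these corners belong to tiles contained in $D_{r+1}$. The angles of those tiles add up to $\pi\,n(r+1)$. Hence $\pi|S|\le\pi\,n(r+1)$.

The two counts give $n(r)\le q\,n(r+1)$ for all $r\ge1$. Therefore, for every positive integer $R$,

$$1\le n(1)\le q^{R-1}\,n(R)\le q^{R-1}\,\pi R^2/\varepsilon. \tag{2}$$

The right-hand side tends to $0$ as $R\to\infty$, a contradiction. ∎

**Proof of Theorem 1.** Given a tiling by triangles of equal area and equal perimeter, scale it so that the perimeter is $1$. By Theorem 2, two tiles share a side, say of length $a$. Let $b,c$ be the other side lengths of either tile. The numbers $1-2b$ and $1-2c$ have sum $2a$ and, by (1), product $16A^2/(1-2a)$. This determines the unordered pair $\{b,c\}$, so the two tiles are congruent. ∎

## 3. A by-product: unequal perimeters

The proof needs only that all sides be uniformly shorter than all semiperimeters, and it needs this only in one large disc. In this local form the threshold is sharp.

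**Theorem 3.** *For every $q\in(0,1)$ there is a radius $R$ with the following property. If all tiles of a tiling that meet $D_R$ have perimeter at least $1$ and sides of length at most $q/2$, then two of them share a side. For $q>1$ there is no such radius.*

**Proof.** Let $q<1$. A tile meeting $D_R$ has perimeter $p\ge1$, and its area satisfies

$$16A^2=p(p-2a)(p-2b)(p-2c)\ge(1-q)^3.$$

Put $\varepsilon=(1-q)^{3/2}/4$ and take an integer $R\ge2$ with $q^{R-1}\pi R^2<\varepsilon$. For $1\le r\le R-1$, the two counts of Section 2 involve only tiles that meet $D_R$. They remain valid when the perimeters are at least $1$. If no two of these tiles shared a side, we would obtain (2), contrary to the choice of $R$.

Now let $q>1$, and let $R>0$ be arbitrary. For $j,k\in\mathbb Z$, let $T_{j,k}$ be the triangle with vertices

$$(j-1,\;k-j),\qquad (j,\;k-1),\qquad (j+1,\;k+j).$$

The line $x=j$ cuts $T_{j,k}$ into two halves. The right half of $T_{j,k}$ and the left half of $T_{j+1,k+j}$ together form the parallelogram with vertices

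$$(j,\;k-1),\quad (j,\;k),\quad (j+1,\;k+j),\quad (j+1,\;k+j-1).$$

As $k$ varies, these parallelograms tile the strip $j\le x\le j+1$. So the triangles $T_{j,k}$ tile the plane.

The sides of $T_{j,k}$ lie over the intervals $[j-1,j]$, $[j-1,j+1]$ and $[j,j+1]$. Their slopes are $j-1$, $j$ and $j+1$, which are respectively the left endpoint, the midpoint and the right endpoint of the interval. A side therefore determines $j$, and its height then determines $k$. So no side is shared.

Apply the map $(x,y)\mapsto(x/4,\;ty)$ with $t>0$. Every tile now has horizontal width $1/2$, and hence perimeter at least $1$. A tile meeting $D_R$ has $|j|\le4R+1$, so its sides have length at most $1/2+t(8R+3)$. For small $t$ this is at most $q/2$. ∎

By scaling, Theorem 3 shows that every tiling of the plane by triangles with no shared side satisfies

$$\inf(\text{perimeters})\le 2\sup(\text{side lengths}).$$

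This requires no assumption on areas or on local finiteness.
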